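\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PX}{\mathbf{P}(\mathbf{X})}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Stable sets as level sets: a short proof that the conditional
power set is a complete Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Drapeau, Jamneshan, Karliczek and Kupper that the conditional
power set is a complete Boolean algebra is derived from the axioms in two short
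steps. Stable sets are shown to be level sets of local functions, so that no set
operation has to be constructed and no Boolean law has to be verified. As an
application, a self-contained proof of the conditional Tychonoff theorem is
given.

\smallskip\noindent
\textbf{Keywords:} conditional power set, stable set, conditional compactness.
\end{abstract}

\section{Introduction}

Conditional set theory, due to Drapeau, Jamneshan, Karliczek and Kupper
\cite{DJKK}, deals with sets whose elements can be restricted to the conditions
of a complete Boolean algebra $\A$ and pasted along partitions of unity. Its
basic theorem \cite[Theorem 2.9 and Corollary 2.10]{DJKK}, on which conditional
topology and analysis rest, says that the conditional subsets of a conditional
set form a complete Boolean algebra. The difficulty is that ordinary unions and
complements are not closed under pasting. The original proof therefore builds
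suprema and infima by separate constructions, shows that both are stable,
defines a complement, and then checks the two complement laws and
distributivity.

Our proof, valid for every $\A$ and every conditional set, has none of these
steps. Call $\varphi\colon X\to\A$ local if $a\wedge\varphi(x)$ depends only on
the restriction $x|a$. The local functions visibly form a complete Boolean
algebra under the pointwise operations. We show that the stable subsets of $X$
are exactly the non-empty level sets $\{\varphi=1\}$ of local functions. The
conditional subsets are then exactly the hypographs
$\{x|a: a\leq\varphi(x)\}$, and the theorem follows.

Describing subsets by their truth values is a classical idea. It appears as the
subobject classifier of a topos of sheaves \cite{MM}, and as the extensional
predicates of Fourman and Scott \cite{FS} and Higgs \cite{Higgs}. The
isomorphism in Theorem \ref{t:main} is the form it takes for conditional sets,
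and the argument that a level set is non-empty is that of the maximum principle
for Boolean-valued models \cite{Bell}. Jamneshan \cite{J} relates conditional
sets to sheaves, and Avil\'es and Zapata \cite{AZ} obtain the theorems of
\cite{DJKK} by transfer from a Boolean-valued universe. These routes first
translate conditional sets into another framework and then use the theorems of
that framework. The contribution here is the direct argument by level sets. It
needs no sheaves or names, no Boolean-valued equality, no relative algebras and
no pasting of partially defined elements. For measure algebras, Jamneshan,
Kupper and Streckfu\ss{} \cite{JKS} review the original constructions. The truth
value used in Step 2 below occurs in their stable Dirac measure, which they
introduce after the Boolean algebra theorem.

The same description shortens the proof of the conditional Tychonoff theorem
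\cite[Theorem 3.28]{DJKK}. It turns a conditional topology into a
lattice-valued topology of the kind studied by Lowen \cite{Lowen} and H\"ohle
\cite{Hoehle}, to which we adapt the Cartan--Bourbaki ultrafilter argument. Guo
et al.\ \cite{G2} report a gap in the proof of \cite[Proposition 3.25]{DJKK},
on which the original proof of that theorem depends. In \cite[Theorem 2.39]{G1}
they prove a Tychonoff theorem for stable topological spaces; we have not been
able to consult that proof and make no comparison with it.

Section \ref{s:power} contains the whole proof of the Boolean algebra theorem,
and Section \ref{s:top} the application to compactness. Only definitions are
taken from \cite{DJKK}. Its results on metric and vector spaces are not treated.

\section{Conditional power set}\label{s:power}

We work in ZFC and fix a complete Boolean algebra $\A$. We use the law
$a\wedge\bigvee b_i=\bigvee(a\wedge b_i)$ and its dual without comment. A
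\emph{partition} is a disjoint family in $\A$ with supremum $1$; zero terms are
allowed. Any family $(b_i)$ with supremum $1$ can be \emph{refined} to a
partition $(a_i)$ with $a_i\leq b_i$: well-order the indices and put
$a_i=b_i\wedge(\bigvee_{j<i}b_j)^c$.

\begin{definition}[\cite{DJKK}]
A \emph{conditional set} $\bX$ with carrier $X\neq\emptyset$ consists of objects
$x|a$, where $x\in X$ and $a\in\A$, subject to three axioms.
\begin{enumerate}[label=(C\arabic*)]
\item $x|a=y|b$ implies $a=b$.
\item $x|b=y|b$ and $a\leq b$ imply $x|a=y|a$.
\item Given a partition $(a_i)$ and $x_i\in X$, a unique $x\in X$ satisfies
$x|a_i=x_i|a_i$ for all $i$. It is written $\sum x_i|a_i$ and called a
\emph{concatenation}.
\end{enumerate}
A set $Y\subseteq X$ is \emph{stable} if it is non-empty and closed under
concatenations. For such $Y$ and $b\in\A$, the set
\[
\bY|b=\{y|a: y\in Y,\ a\leq b\}
\]
is a \emph{conditional subset on $b$}. The \emph{conditional power set} $\PX$ is
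the set of all conditional subsets, and its order $\sqsubseteq$ is inclusion.
\end{definition}

\begin{definition}
A function $\varphi\colon X\to\A$ is \emph{local} if
\[
x|a=y|a\quad\text{implies}\quad a\wedge\varphi(x)=a\wedge\varphi(y).
\]
Let $L(X)$ be the set of local functions, ordered pointwise. We write
$\sup\varphi=\bigvee_x\varphi(x)$ and $\inf\varphi=\bigwedge_x\varphi(x)$, and
identify each $a\in\A$ with a constant function.
\end{definition}

Constants are local. Pointwise suprema and complements of local functions are
local, since $a\wedge\bigvee b_i=\bigvee(a\wedge b_i)$ and
$a\wedge b^c=a\wedge(a\wedge b)^c$. Hence $L(X)$ is a complete Boolean
subalgebra of $\A^X$. For $\varphi\in L(X)$, locality on each $a_i$ gives
\begin{equation}\label{e:mix}
\varphi\Big(\sum x_i|a_i\Big)=\bigvee\big(a_i\wedge\varphi(x_i)\big).
\end{equation}

\begin{theorem}\label{t:main}
For every conditional set $\bX$, the map
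\[
H(\varphi)=\{x|a: x\in X,\ a\leq\varphi(x)\}
\]
is an order isomorphism from $L(X)$ onto $\PX$. In particular,
$(\PX,\sqsubseteq)$ is a complete complemented distributive lattice, that is, a
complete Boolean algebra.
\end{theorem}

\begin{proof}
By (C1) and locality, $x|a\in H(\varphi)$ if and only if $a\leq\varphi(x)$.
Thus $H(\varphi)\subseteq H(\psi)$ if and only if $\varphi\leq\psi$, and it
remains to identify the range of $H$.

\smallskip\noindent
\emph{Step 1: every hypograph is a conditional subset.}
Let $\varphi\in L(X)$ with $\sup\varphi=1$, and put $Y=\{\varphi=1\}$. Refine
$(\varphi(x))_{x\in X}$ to a partition $(a_x)$. By \eqref{e:mix}, $Y$ contains
$y=\sum x|a_x$ and is closed under concatenations, so it is stable. If
$a\leq\varphi(x)$, then $x$ agrees on $a$ with $x|a+y|a^c$, which lies in $Y$ by
\eqref{e:mix}. Therefore
\begin{equation}\label{e:level}
H(b\wedge\varphi)=\bY|b\qquad\text{for all }b\in\A.
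\end{equation}
Every $\psi\in L(X)$ has the form $b\wedge\varphi$ with $\sup\varphi=1$: take
$b=\sup\psi$ and $\varphi=\psi\vee b^c$.

\smallskip\noindent
\emph{Step 2: every conditional subset is a hypograph.}
Given a stable set $Y$, put
\[
\varphi(x)=\bigvee\{a: x|a=y|a\text{ for some }y\in Y\}.
\]
If $x|d=x'|d$ and $x|a=y|a$, then $x'|(d\wedge a)=y|(d\wedge a)$ by (C2). Hence
$d\wedge\varphi(x)\leq\varphi(x')$, and by symmetry $\varphi$ is local. Clearly
$\varphi=1$ on $Y$. Conversely, if $\varphi(x)=1$, refinement and (C2) give a
partition $(a_i)$ and $y_i\in Y$ with $x|a_i=y_i|a_i$, so that
$x=\sum y_i|a_i\in Y$. Thus $Y=\{\varphi=1\}$, and \eqref{e:level} applies.
\end{proof}

The conditional set operations can now be read off.

\begin{corollary}
For conditional subsets $S$ and a non-empty family $(S_i)$ of conditional
subsets of $\bX$, the infimum, supremum and complement are
\begin{align*}
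\sqcap S_i&=\textstyle\bigcap S_i,\\
\sqcup S_i&=\{x|a: a=\textstyle\bigvee a_i\text{ for some }(a_i)
            \text{ with }x|a_i\in S_i\text{ for all }i\},\\
S^\sqsubset&=\{x|a: x|d\notin S\text{ whenever }0<d\leq a\}.
\end{align*}
\end{corollary}

\begin{proof}
With $S_i=H(\varphi_i)$ and $S=H(\varphi)$, the right-hand sides consist of the
$x|a$ with $a\leq\bigwedge\varphi_i(x)$, $a\leq\bigvee\varphi_i(x)$ and
$a\leq\varphi(x)^c$, respectively.
\end{proof}

\begin{remark}\label{r:dict}
The other basic constructions of \cite{DJKK} translate as follows.
\begin{enumerate}[label=(\roman*)]
\item By Step 1, $H(\psi)$ is on $\sup\psi$, and its restriction to $a$ is
$H(a\wedge\psi)$.
\item The concatenation of conditional subsets $H(\varphi_i)$ on $1$ along a
partition $(a_i)$ is given by $\varphi=\bigvee(a_i\wedge\varphi_i)$, the only
function with $a_i\wedge\varphi=a_i\wedge\varphi_i$ for all $i$.
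\item Let $f\colon X'\to X$ be \emph{stable}, that is, let it commute with
concatenations. Then $x|a=y|a$ implies $f(x)|a=f(y)|a$, so $\varphi\circ f$ is
local for $\varphi\in L(X)$. The conditional preimage of $H(\varphi)$ is by
definition $\mathbf{W}|d$, where $d=\sup(\varphi\circ f)$ and
$W=\{\varphi\circ f\geq d\}$. By Step 1, this is $H(\varphi\circ f)$.
\end{enumerate}
\end{remark}

\begin{remark}
No proof can avoid the axiom of choice, since over ZF the Boolean algebra
theorem implies it. (Miller \cite{Miller} proves the analogous fact for the
maximum principle.) Let $(E_i)_{i\in I}$ be non-empty sets, none containing
$*$. Take for $\A$ the power set of $I$, let $X=\prod(E_i\cup\{*\})$, and let
$x|a$ be ordinary restriction. Let $\mathbf{W}|b$ be the complement of the
conditional subset generated by the constant function $*$. For each $i$ there is
$x\in X$ with $x(i)\neq *$, and distributivity forces
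$x|\{i\}\in\mathbf{W}|b$. Hence $b=I$. By disjointness no $w\in W$ takes the
value $*$, so any $w\in W$ is a choice function.
\end{remark}

\section{Conditional topology and compactness}\label{s:top}

From now on we identify $\PX$ with $L(X)$. By Remark \ref{r:dict}, the
definitions of \cite[Section 3]{DJKK} take the following form.

\begin{definition}
A \emph{conditional topology} is a set $\T\subseteq L(X)$ which contains the
constants and is closed under finite infima and arbitrary suprema. Its members
are called \emph{open}. The product of a non-empty family of conditional
topological spaces $(\bX_j,\T_j)$ has carrier $\prod X_j$ and coordinatewise
restrictions. It carries the smallest conditional topology containing all
$\varphi\circ\pr_j$ with $\varphi\in\T_j$.\footnote{In \cite{DJKK}, $\T$ is
required to contain $1$ and to consist of the restrictions of a stable
collection of conditional subsets on $1$. Given the two closure properties, this
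is equivalent to containing the constants, by Remark \ref{r:dict} and the
identity $\psi=b\wedge(\psi\vee b^c)$ for $b=\sup\psi$. By the same identity, it
makes no difference whether the generators of the product topology are required
to be on $1$.}
\end{definition}

Let $N$ be the set of step functions $\sum n_k|a_k$ with positive integer
values, ordered by comparing values on a common refinement.

\begin{definition}
A \emph{conditional open covering} is a family $(\varphi_i)_{i\in I}$ of open
functions with $\sup\varphi_i=1$ and $\bigvee_i\varphi_i=1$, where $I$ is the
carrier of a conditional set and $i\mapsto\varphi_i$ is stable. The space $\bX$
is \emph{conditionally compact} if for each such covering there are $n\in N$ and
a stable map $l\mapsto i_l$ from $\{l\in N: l\leq n\}$ to $I$ with
$\bigvee_l\varphi_{i_l}=1$.\footnote{Subfamilies are parametrized by
$\{1\leq l\leq n\}$, as in the definition of compactness in \cite{DJKK}. The
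notion of conditional injectivity, criticized in \cite{G2}, is not used.}
\end{definition}

The existence of such a subfamily amounts to the following condition:
\begin{equation}\label{e:fin}
a_k\leq\bigvee_{i\in F_k}\varphi_i\quad\text{for some partition $(a_k)$ and
finite sets $F_k\subseteq I$.}
\end{equation}
Indeed, let $n=\sum n_k|a_k$ and $l=\sum_m m|b_m\leq n$. Then $a_k\wedge b_m=0$
for $m>n_k$, and $l$ agrees with $\min(m,n)$ on $b_m$. So a covering subfamily
gives \eqref{e:fin} with $F_k=\{i_{\min(m,n)}: m=1,\dots,n_k\}$. Conversely,
assume \eqref{e:fin} with $F_k=\{i_{k,1},\dots,i_{k,n_k}\}$, which we may take
non-empty. Put $n=\sum n_k|a_k$ and
$i_l=\sum_{k,\,m\leq n_k}i_{k,m}|(a_k\wedge b_m)$. This is stable in $l$, and
$i_{\min(m,n)}$ agrees with $i_{k,m}$ on $a_k$ for $m\leq n_k$. Hence
$\bigvee_l\varphi_{i_l}=1$.

\subsection{Conditional weights}

\begin{definition}
A \emph{weight} on $\bX$ is a map $\nu\colon L(X)\to\A$ such that
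$\nu(\varphi\vee\psi)=\nu(\varphi)\vee\nu(\psi)$ for all $\varphi,\psi$, and
$\nu(a)=a$ for all constants $a$.
\end{definition}

For example, $\sup$ is a weight. Weights are monotone and have three further
properties.
\begin{enumerate}[label=(W\arabic*)]
\item $\nu(a\wedge\varphi)=a\wedge\nu(\varphi)$. Here $\leq$ follows from
monotonicity, and $\geq$ from $\varphi\leq(a\wedge\varphi)\vee a^c$.
Consequently, $\nu(\bigvee(a_k\wedge\varphi_k))=\bigvee(a_k\wedge\nu(\varphi_k))$
for every partition $(a_k)$.
\item If $\nu(\theta)=1$, then $\varphi\mapsto\nu(\varphi\wedge\theta)$ is a
weight, by (W1).
\item The pointwise infimum of a non-empty downward directed family
$(\nu_\alpha)$ of weights is a weight, because
\[
\bigwedge_\alpha\nu_\alpha(\varphi)\vee\bigwedge_\beta\nu_\beta(\psi)
=\bigwedge_{\alpha,\beta}\big(\nu_\alpha(\varphi)\vee\nu_\beta(\psi)\big)
=\bigwedge_\alpha\nu_\alpha(\varphi\vee\psi).
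\]
\end{enumerate}

The next lemma replaces the theory of conditional ultrafilters. It is a case of
Monteiro's form \cite{Monteiro} of Sikorski's extension theorem. The proof
imitates the familiar one that minimal sublinear functionals are linear.

\begin{lemma}\label{l:min}
For every weight $\nu$ there is a weight $u\leq\nu$ which preserves finite
infima.
\end{lemma}

\begin{proof}
By (W3) and Zorn's lemma there is a minimal weight $u\leq\nu$. Given $\psi$, the
function $\theta=\psi\vee u(\psi)^c$ satisfies $u(\theta)=1$. By (W2) and
minimality,
\[
u(\varphi)=u(\varphi\wedge\theta)\leq u(\varphi\wedge\psi)\vee u(\psi)^c .
\]
Thus $u(\varphi)\wedge u(\psi)\leq u(\varphi\wedge\psi)$, and monotonicity gives
equality.
\end{proof}

\subsection{Conditional Tychonoff theorem}

Call $x\in X$ a \emph{cluster point} of a weight $\nu$ if
$\varphi(x)\leq\nu(\varphi)$ for all open $\varphi$.

\begin{proposition}\label{p:cluster}
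A conditional topological space is conditionally compact if and only if every
weight has a cluster point.
\end{proposition}

\begin{proof}
Let $(\bX,\T)$ be conditionally compact and $\nu$ a weight. Put
\[
Z=\{\varphi\in\T:\nu(\varphi)=0\},\qquad \omega=\bigvee Z,\qquad
b=\sup(\omega^c),
\]
and let $I$ be the set of open $\psi$ with $\sup\psi=1$ and $\nu(\psi)\leq b$.
By (W1), $I$ is closed under concatenations. For $y\in X$ we have
$\omega(y)\vee b=1$, so $(\varphi(y)\vee b)_{\varphi\in Z}$ can be refined to a
partition $(a_\varphi)$. The function
$\bigvee_{\varphi\in Z}(a_\varphi\wedge(\varphi\vee b))$ equals $1$ at $y$ and
belongs to $I$ by (W1). Thus $I$, indexed by itself, is a conditional open
covering. Applying $\nu$ to \eqref{e:fin} gives $a_k\leq b$ for all $k$, so
$b=1$. By Step 1 in the proof of Theorem \ref{t:main}, there is $x$ with
$\omega(x)=0$. For open $\varphi$, the function $\varphi\wedge\nu(\varphi)^c$
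lies in $Z$ by (W1), and hence vanishes at $x$. So $x$ is a cluster point.

Conversely, suppose that every weight has a cluster point, and let
$(\varphi_i)_{i\in I}$ be a conditional open covering. For finite
$F\subseteq I$ put $\delta_F=\bigvee_{i\in F}\varphi_i$, and let
$d=\bigvee_F\inf\delta_F$. Since $\sup(\delta_F^c\vee d)=1$, (W2) and (W3) show
that
\[
\nu(\psi)=\bigwedge_F\sup\big(\psi\wedge(\delta_F^c\vee d)\big)
\]
is a weight. Taking $F=\{i\}$ gives $\nu(\varphi_i)\leq d$. At a cluster point
$x$ we obtain $1=\bigvee_i\varphi_i(x)\leq d$. Refining $(\inf\delta_F)_F$ to a
partition yields \eqref{e:fin}.
\end{proof}

\begin{theorem}
The product $\bX$ of a non-empty family of conditional topological spaces
$(\bX_j,\T_j)$ is conditionally compact if and only if every factor is.
\end{theorem}

\begin{proof}
Suppose that $\bX$ is conditionally compact. Since $\pr_j$ is onto, a
conditional open covering $(\varphi_i)$ of $\bX_j$ gives a conditional open
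covering $(\varphi_i\circ\pr_j)$ of $\bX$, and \eqref{e:fin} for the latter
implies \eqref{e:fin} for the former.

Suppose that all factors are conditionally compact. Let $\nu$ be a weight on
$\bX$ and take $u\leq\nu$ from Lemma \ref{l:min}. By Proposition
\ref{p:cluster}, the weight $\varphi\mapsto u(\varphi\circ\pr_j)$ on $\bX_j$ has
a cluster point $x_j$. Put $x=(x_j)$. The set
\[
\{\psi\in L(X):\psi(x)\leq u(\psi)\}
\]
is a conditional topology, because $u$ fixes constants, preserves finite infima
and is monotone. It contains every $\varphi\circ\pr_j$ with $\varphi\in\T_j$,
and hence the product topology. So $x$ is a cluster point of $u$, and therefore
of $\nu$. By Proposition \ref{p:cluster}, $\bX$ is conditionally compact.
\end{proof}

\end{document}
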